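\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\lqcd}{\Lambda_{\rm QCD}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Nz}{\mathbb{N}_0}

\title{Optimal renormalon sum rules for QCD matrix elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The operator product expansion fixes the position and the exponents of a renormalon singularity, but not its normalization. The $R$-evolution sum rule gives the normalization when the ambiguity is a pure power of $\lqcd$ and no other singularity lies as close to the origin. We derive a sum rule that allows any number of operators with different anomalous dimensions, and that still converges when ultraviolet renormalons dominate the series. Assuming the usual analytic structure of the Borel plane, we show that it separates the normalizations belonging to the different anomalous dimensions, with an error that falls geometrically with the order $k$. We give the rate in closed form and prove that no method with the same input can guarantee a better one. For the pole mass the rate improves from $2^{-k}$ to $(2-\sqrt3)^k$. For the chromomagnetic coefficient, where the error of the current method falls like $k^{-1/3}$, we obtain $0.734^k$. For the gluon condensate renormalon, where the original sum rule diverges, we obtain $0.720^k$.
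\end{abstract}

\section{The Normalization of Renormalons}

The factorial growth of perturbative coefficients in QCD is encoded in renormalon singularities of the Borel transform~\cite{Beneke}. An infrared renormalon at $u=p/2$ makes a series ambiguous at ${\cal O}(\lqcd^p)$, and this ambiguity cancels against matrix elements in the operator product expansion (OPE). The cancellation determines the form of the singularity and leaves its normalization open. The normalization is needed to subtract the renormalon and to estimate higher orders, and it has to be inferred from finitely many coefficients. It is therefore important to know how fast such a determination can converge with the order $k$.

Hoang, Jain, Scimemi and Stewart obtained a sum rule for the normalization from the evolution in an infrared subtraction scale $R$~\cite{HJSS08,HJSS09}. It was taken to four loops in Ref.~\cite{MSR}. Related sums were found by Komijani~\cite{Komijani} and by Kronfeld~\cite{Kronfeld}, who also treats general $p$ and an operator with a given Wilson coefficient. For the pole mass these sums converge at the rate $2^{-k}$. For $p>2$ an ultraviolet (UV) renormalon at $u=-1$ makes them diverge.

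Two other methods are in common use. The first divides the last known coefficient by its asymptotic form~\cite{ratio}. For the chromomagnetic coefficient, where three exponents occur at $u=1/2$, Ayala and Pineda recently obtained the leading normalization in this way, with an error of order $k^{-1/3}$~\cite{AP}. Mixing with the other two terms dominates their uncertainty. The second method, due to Lee~\cite{Lee}, multiplies the Borel transform by a power of $p/2-u$ and evaluates the product at the renormalon, if necessary after a conformal map~\cite{CF}. It is used for the gluon condensate~\cite{BBHJ}. The product in general still has a branch point where it is evaluated, which rules out geometric convergence.

The closest mathematical work is that of Costin and Dunne~\cite{CD}. They remove a singularity with a \emph{single} exponent by a fractional integral followed by a square-root change of variable. They also prove that expansion in a uniformizing variable is the optimal way to compute values of an analytic function from its Taylor coefficients. Several exponents at one point are traditionally treated with the Baker--Hunter transform~\cite{BH} or generalized Richardson extrapolation~\cite{Sidi}. We are not aware of a sharp convergence rate for this situation, which is the generic one in an OPE.

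In this paper we construct an invertible transformation that removes a branch point with any number of exponents, and so turns each normalization into the value of an analytic function at a regular point. This gives the sum rule~(\ref{sumrule}), with the rate~(\ref{rho}) and the matching lower bound~(\ref{lower}). For a single exponent the construction amounts to combining Refs.~\cite{HJSS09} and~\cite{CD}. The reduction of several exponents, the closed form of the rate, and its optimality for the normalizations are, to our knowledge, new.

Consider a series in $\tau=2\pi/(\beta_0\alpha_s(R))$ and its Borel transform in the variable $z=2u/p$,
\begin{equation}\label{series}
\delta\theta(R)=\sum_{n=0}^\infty \frac{c_n}{\tau^{n+1}}\,,\qquad
B(z)=\sum_{n=0}^\infty c_n\frac{(pz)^n}{n!}\,,\qquad x\equiv 1-z\,.
\end{equation}
We study the first singularity on the positive axis, at $z=1$. Let its ambiguity be compensated by $m$ terms proportional to $(\lqcd/R)^p\,\alpha_s^{\psi_i}C_i(\alpha_s)$, where $C_i=1+{\cal O}(\alpha_s)$ and the real numbers $\psi_i$ are fixed by the one-loop anomalous dimensions. Then~\cite{Beneke}
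\begin{equation}\label{local}
B(z)=H(z)+\sum_{i=1}^m P_i\,\frac{\Gamma(1+\nu_i)}{x^{1+\nu_i}}\,A_i(z)\,,\qquad
\nu_i=p\,\hat b_1-\psi_i\,,\qquad \hat b_1=\frac{\beta_1}{2\beta_0^2}\,,
\end{equation}
with $H$ and $A_i$ analytic at $z=1$ and $A_i(1)=1$. We want the normalizations $P_i$. The exponents are taken as known, while $H$ and the $A_i$ are unknown.

Any statement about convergence requires an assumption on the rest of the Borel plane. Fix $z_-<0\le z_*<1<z_+$ and define the cut planes
\begin{equation}
D=\mathbb{C}\setminus\big((-\infty,z_-]\cup[1,\infty)\big)\,,\qquad
D_*=\mathbb{C}\setminus\big((-\infty,z_*]\cup[z_+,\infty)\big)\,.
\end{equation}
For a finite list $E$ of real exponents, let $n_E(e)$ be the number of entries $e_i$ with $e-e_i\in\Nz=\{0,1,2,\ldots\}$. We write $f\in\cA(E)$ if
\begin{itemize}
\item[(a)] $f$ is analytic in $D$;
\item[(b)] starting from the interval $(z_*,1)$, $f$ can be continued along every path in $D_*\setminus\{1\}$;
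\item[(c)] for small $x>0$, $f=\sum_e\sum_{0\le r<n_E(e)}f_{e,r}\,x^e\ln^r x$, with $|f_{e,r}|\le K^{1+|e|}$ for some $K$.
\end{itemize}
Our assumption is
\begin{equation}\label{hyp}
B\in\cA(0,\,-1-\nu_1,\ldots,-1-\nu_m)\,.
\end{equation}
Condition (c) is eqn.~(\ref{local}), extended by the logarithms that can appear when exponents differ by integers. In (a) and (b), $z_-$ is the first UV renormalon and $z_+$ is the next infrared one. The discontinuity of $B$ beyond $z=1$ is built from Borel transforms of the Wilson coefficients with argument $z-1$. Thus $1-z_*$ is the distance to their first UV renormalon, and we set $z_*=0$ if this distance exceeds one. Eqn.~(\ref{hyp}) expresses the standard renormalon picture, which has not been proved in QCD. Our results are conditional on it.

\section{General Reduction of the Branch Point}

Our aim is to move the exponents of $B$ to multiples of $1/N$, where $N=m+1$, using only operations that can be carried out on a truncated Taylor series. One such operation is multiplication by $x^c$, which shifts all entries of $E$ by $c$. The second is the fractional integral, defined for $a,\epsilon>0$ by
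\begin{equation}\label{J}
J_{a,\epsilon}f(z)=\frac{1}{\Gamma(\epsilon)}\int_0^1\! dv\;v^{a-1}(1-v)^{\epsilon-1}f(vz)
=\frac{z^{1-a-\epsilon}}{\Gamma(\epsilon)}\int_0^z\! dz'\,(z-z')^{\epsilon-1}z'^{\,a-1}f(z')\,.
\end{equation}
It multiplies the coefficient of $z^n$ by $\Gamma(n+a)/\Gamma(n+a+\epsilon)$. The idea of alternating these two operations is familiar from Katz's middle convolution for Fuchsian equations~\cite{Katz}. Here no differential equation is available, so we show directly that
\begin{equation}\label{shift}
J_{a,\epsilon}:\ \cA(E)\to\cA(E')\ \ \text{is a bijection},\qquad
\begin{aligned}E&=(0,e_1,\ldots,e_m)\,,\\ E'&=(0,e_1+\epsilon,\ldots,e_m+\epsilon)\,.\end{aligned}
\end{equation}
The entry $0$ is not shifted, and this is what will let us move the exponents one at a time.

Property (a) follows from the first integral in eqn.~(\ref{J}), since $D$ is star-shaped. For (b), take a smooth path $z(t)$ in $D_*\setminus\{1\}$ that starts in $(z_*,1)$. Choose a time-dependent vector field with compact support in $D_*\setminus\{1\}$ that equals $\dot z(t)$ near $z(t)$. Its flow deforms the segment $[0,z(0)]$ into a simple arc from $0$ to $z(t)$. A neighborhood of $[0,z_*]$ stays fixed, and the remainder of the arc stays in $D_*\setminus\{1\}$. Hence $f$ can be continued along the arc. So can the other factors in the second integral, because the arc is simple and $0\notin D_*$. By Cauchy's theorem the integral over this arc continues $J_{a,\epsilon}f$ along the path.

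For (c), note first that multiplication by a function analytic at $z=1$ preserves this property, since $n_E(e+1)\ge n_E(e)$. This takes care of the factors $z^{1-a-\epsilon}$ and $z'^{\,a-1}$. Put $x'=1-z'$ and split the integral at a small $x'=x_0$, with $Kx_0<1$. The part with $x'>x_0$ is analytic at $x=0$. The other part can be integrated term by term with
\begin{equation}\label{power}
\frac{1}{\Gamma(\epsilon)}\int_x^{x_0}\! dx'\,(x'-x)^{\epsilon-1}x'^{\,e}
=\frac{\Gamma(-e-\epsilon)}{\Gamma(-e)}\,x^{e+\epsilon}
+\frac{x_0^{e+\epsilon}}{\Gamma(\epsilon)}\sum_{n=0}^\infty\binom{\epsilon-1}{n}\frac{(-x/x_0)^n}{e+\epsilon-n}\,.
\end{equation}
For ${\rm Re}\,(e+\epsilon)<0$ this is $\int_x^\infty-\int_{x_0}^\infty$, and it extends to other $e$ by analytic continuation. To include logarithms and integer exponents we write
\begin{equation}
x'^{\,e}\ln^r x'=\frac{r!}{2\pi i}\oint\frac{d\eta}{\eta^{r+1}}\;x'^{\,e+\eta}
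\end{equation}
and use eqn.~(\ref{power}) with $e\to e+\eta$. The exponents fall into finitely many classes modulo one. We can therefore use a single circle, so small that $e+\epsilon+\eta$ is not an integer on or inside it, except possibly at $\eta=0$. On this circle the denominators in eqn.~(\ref{power}) are bounded away from zero. The ratio of gamma functions is bounded uniformly in $e$, by the reflection and Stirling formulas. The sums over $e$ thus converge geometrically, and the second terms add up to a function analytic at $x=0$.

The first terms give $x^{e+\epsilon}$ times a polynomial in $\ln x$. At $\eta=0$ the ratio of gamma functions gains a zero if $e\in\Nz$ and a pole if $e+\epsilon\in\Nz$. The degree of the polynomial is therefore less than
\begin{equation}\label{count}
n_E(e)-[e\in\Nz]+[e+\epsilon\in\Nz]=n_{E'}(e+\epsilon)\,,
\end{equation}
where a bracket is $1$ if its statement holds and $0$ otherwise. This proves (c) for $E'$.

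It remains to invert the map. For an integer $L>\epsilon$, comparing Taylor coefficients gives
\begin{equation}
J_{a,\epsilon}^{-1}=\prod_{l=0}^{L-1}\big(z\partial_z+a+l\big)\;J_{a+\epsilon,\,L-\epsilon}\,.
\end{equation}
The integral takes $\cA(E')$ into $\cA(0,e_1+L,\ldots,e_m+L)$. Each differential factor lowers all entries by one except the entry $0$, because differentiating $x^0\ln^r x$ removes one logarithm. So the inverse takes $\cA(E')$ into $\cA(E)$, which completes the proof of eqn.~(\ref{shift}).

We now define $I_\epsilon=J_{1,\epsilon}$ and $I_{-\epsilon}=I_\epsilon^{-1}$ for $\epsilon>0$, and $I_0=1$. Then eqn.~(\ref{shift}) holds for $I_\epsilon$ with any real $\epsilon$. Call $e$ \emph{isolated} in $E$ if $n_E(e)=1$ and $n_E(e-1)=0$. The coefficient of an isolated power is unchanged by analytic factors that equal one at $z=1$. If neither $e$ nor $e+\epsilon$ lies in $\Nz$, eqn.~(\ref{count}) shows that $e$ is isolated in $E$ exactly when $e+\epsilon$ is isolated in $E'$. In that case eqn.~(\ref{power}) gives
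\begin{equation}\label{lead}
(I_\epsilon f)_{e+\epsilon,0}=\frac{\Gamma(-e-\epsilon)}{\Gamma(-e)}\,f_{e,0}\,,
\end{equation}
first for $\epsilon>0$ and then, by inversion, for $\epsilon<0$.

Label the terms in eqn.~(\ref{local}) so that the desired normalization is $P\equiv P_1$. It need not belong to the strongest singularity. Put
\begin{equation}\label{dj}
d_1=1+\nu_1\,,\qquad d_j=\nu_1-\nu_j\quad(2\le j\le m)\,,\qquad\text{and assume}\quad d_1,\ldots,d_m\notin-\Nz\,.
\end{equation}
The condition says that the power $x^{-1-\nu_1}$ does not also occur in another term of eqn.~(\ref{local}), so that its coefficient defines $P$. The other exponents may be degenerate among themselves. We then define
\begin{equation}\label{chain}
f_0=x^{d_1}B\,,\qquad f_j=x^{j/N}\,I_{d_j-j/N}\big[x^{-d_j}f_{j-1}\big]\quad(1\le j\le m)\,,\qquad
F=\frac{\prod_{j=2}^m\Gamma(d_j)}{\prod_{j=1}^m\Gamma(j/N)}\;f_m\,.
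\end{equation}
Here $f_0\in\cA(0,d_1,\ldots,d_m)$, and its constant term $\Gamma(d_1)P$ is isolated. In step $j$ the factor $x^{-d_j}$ moves the entry $d_j$ to zero, where the fractional integral leaves it, and the last factor moves it to $j/N$. Every other entry is shifted by $-d_j+(d_j-j/N)+j/N=0$. By eqn.~(\ref{lead}) with $e=-d_j$, the constant term is multiplied by $\Gamma(j/N)/\Gamma(d_j)$. After $m$ steps we arrive at
\begin{equation}\label{reduced}
F\in\cA\Big(0,\frac1N,\ldots,\frac{N-1}{N}\Big)\,,\qquad F(1)=P\,.
\end{equation}
Each step is a bijection, so every function in this class comes from exactly one $B$ that satisfies eqn.~(\ref{hyp}). Each step is also triangular on Taylor coefficients. Hence $c_0,\ldots,c_k$ and the Taylor coefficients of $F$ through $z^k$ determine each other.

The situation of Ref.~\cite{HJSS09} fits into eqn.~(\ref{reduced}) with $N=1$. There the ambiguity is a pure power $\lqcd^p$, so it drops out of the $R$-anomalous dimension $\gamma=R^{1-p}\,d(R^p\delta\theta)/dR$. In this case we assume, in place of eqn.~(\ref{hyp}), that the Borel transform of $\gamma$ lies in $\cA(0)$. We take $\nu=p\hat b_1\ge0$ and a coupling scheme with a convergent $\beta$-function, so that $\lqcd=Re^{-\tau}\tau^{\hat b_1}e^{G_2}$ with a convergent series $G_2={\cal O}(1/\tau)$. Define
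\begin{equation}
e^{-pG_2}\,\delta\theta=\sum_n\frac{\tilde c_n}{\tau^{n+1}}\,,\qquad
\frac{d\ln R}{d\tau}\,e^{-pG_2}\,\gamma=\sum_j\frac{S_j}{\tau^{j+1}}\,,
\end{equation}
with Borel transforms $\tilde B$ and $\Sigma$. Multiplying a series by a convergent factor $1+{\cal O}(1/\tau)$ adds to its Borel transform a convolution with an entire function. This preserves $\cA(0)$ and does not change the leading singular term at $z=1$. Differentiating $R^p\delta\theta=\lqcd^pe^{p\tau}\sum_n\tilde c_n\tau^{-n-1-\nu}$ gives $S_j=p\,\tilde c_j-(j+\nu)\tilde c_{j-1}$, and therefore
\begin{equation}\label{pure}
F(z)\equiv x\,I_\nu\tilde B=\sum_{j=0}^\infty\frac{p^{\,j-1}S_j}{\Gamma(1+\nu+j)}\,z^j=\frac1p\,I_\nu\Sigma\ \in\ \cA(0)\,.
\end{equation}
Since $(F-F(1))/x\in\cA(0)$ and $I_{-\nu}\,x^{-1}=\Gamma(1+\nu)\,x^{-1-\nu}$, we again have $P=F(1)$. The map from the series to $F$ is again triangular and bijective. For $p=1$, setting $z=1$ in the Taylor series~(\ref{pure}) gives the sum rule of Refs.~\cite{HJSS08,HJSS09}. Its partial sums telescope to
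\begin{equation}\label{tele}
\sum_{j=0}^k\frac{p^{\,j-1}S_j}{\Gamma(1+\nu+j)}=\frac{p^k\,\tilde c_k}{\Gamma(1+\nu+k)}\,,
\end{equation}
which is a form of the ratio method; the relation between the two is discussed in Refs.~\cite{MSR,Comment}.

\section{The Sum Rule and Its Rate of Convergence}

To evaluate $F(1)$ we look for a variable in which the class~(\ref{reduced}) consists of all functions analytic in a disk. The M\"obius transformation
\begin{equation}\label{X}
X(z)=\frac{2\,(z_+-z)(1-z_*)}{(1-z)(z_+-z_*)}-1
\end{equation}
maps $D_*$ onto the Riemann sphere cut along $[-1,1]$, with $X(z_*)=1$, $X(z_+)=-1$ and $X(1)=\infty$. For real $z<1$ it is increasing and larger than $-1$. We can thus define angles $0\le\chi_0<\chi_-<\pi/2$ by
\begin{equation}
X(0)=\cos2\chi_0\,,\qquad X(z_-)=\cos2\chi_-\,.
\end{equation}
Next we set $X=T_N(Y)$, with $T_N$ the Chebyshev polynomial. We choose the branch $Y=\cos(N^{-1}\arccos X)$ that equals one at $X=1$, which is analytic for $z\in D$. The points $z=0$, $z_-$ and $1$ go to $Y_0=\cos(2\chi_0/N)$, $Y_-=\cos(2\chi_-/N)$ and $Y=\infty$.

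Write $Y=(\zeta+\zeta^{-1})/2$ with $|\zeta|<1$. Then $X=(\zeta^N+\zeta^{-N})/2$, so $\zeta^N$ maps $D_*$ conformally onto the unit disk and vanishes at $z=1$. For the class~(\ref{reduced}), property (c) says that $F$ is a convergent power series in $x^{1/N}$, or equivalently in $\zeta$. Property (b) says that it can be continued along all paths in $0<|\zeta|<1$. Together they are equivalent to analyticity in $|\zeta|<1$, that is, for all $Y\notin[-1,1]$ including infinity.

Since $Y$ is real only for real $z$, such an $F$ is already analytic in $D$ away from the interval $(z_-,z_*]$. Property (a) adds analyticity across this interval. Because $T_N'(Y)>0$ for $Y>\cos(\pi/N)$, the map $Y(z)$ is conformal there, and it sends the interval onto $(Y_-,1]$. The class~(\ref{reduced}) therefore consists of exactly the functions analytic on the $Y$-sphere cut along $[-1,Y_-]$. This domain is mapped onto $|w|<1$ by
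\begin{equation}\label{w}
w=\frac{s-\kappa}{s+\kappa}\,,\qquad s=\sqrt{\frac{Y-Y_-}{Y+1}}\,,\qquad \kappa=s(Y_0)\,.
\end{equation}
The origin of the Borel plane lies at $w=0$. The renormalon has $s=1$ and lies at the interior point
\begin{equation}\label{rho}
w=\rho_N=\frac{1-\kappa}{1+\kappa}\,,\qquad \kappa^2=1-\frac{\cos^2(\chi_-/N)}{\cos^2(\chi_0/N)}\,.
\end{equation}
For $N=1$ this gives $\kappa^2=(1-1/z_+)/(1-1/z_-)$, and $w$ is the usual conformal variable of the twice-cut plane~\cite{CF}. For every $N$ the inverse map $z(w)$ is a rational function with a simple zero at $w=0$, given by
\begin{equation}\label{zw}
X(z)=T_N\!\left(\frac{Y_-(1-w)^2+\kappa^2(1+w)^2}{(1-w)^2-\kappa^2(1+w)^2}\right).
\end{equation}

We now insert $z(w)$ into the Taylor series of $F$ and reexpand. Using $F(1)=P$ we obtain the sum rule
\begin{equation}\label{sumrule}
\boxed{\;F\big(z(w)\big)=\sum_{n=0}^\infty\sigma_nw^n\,,\qquad
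P=\lim_{k\to\infty}P^{(k)}\,,\qquad P^{(k)}=\sum_{n=0}^k\sigma_n\,\rho_N^{\,n}\;}
\end{equation}
Each $\sigma_n$ is an explicit linear combination of $c_0,\ldots,c_n$. For $N\ge2$ the only other input is the exponents and the three points $z_-,z_*,z_+$. No corrections to the Wilson coefficients are needed. Let $M(r)$ be the maximum of $|\sum_n\sigma_nw^n|$ on $|w|=r$. Cauchy's inequality gives, for any $\rho_N<r<1$,
\begin{equation}\label{upper}
\big|P-P^{(k)}\big|\le M(r)\,\frac{(\rho_N/r)^{k+1}}{1-\rho_N/r}\,,\qquad\text{and so}\qquad
\limsup_{k\to\infty}\big|P-P^{(k)}\big|^{1/k}\le\rho_N<1\,.
\end{equation}
This holds however close the UV renormalon is to the origin. The rate depends on the number of anomalous dimensions, but not on their values.

To see that the rate cannot be improved, let $\mathcal P_k(c_0,\ldots,c_k)$ be any sequence of measurable functions proposed as estimates of $P$. They may be nonlinear and may depend on the exponents and on $z_-,z_*,z_+$. This includes Pad\'e approximants, fits to Borel models, and order-dependent choices of scale or scheme. As in the optimality proof for function values in Ref.~\cite{CD}, we perturb the first coefficient in $w$ that the estimate cannot see.

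Start from any series that satisfies our assumptions, and fix an order $k_0\ge1$ and a number $\delta>0$. For all $n>k_0$ replace $\sigma_n$ by $\sigma_n+\delta\,\xi_n$, with the $\xi_n$ independent and uniformly distributed in $[-1,1]$. The new function is analytic in $|w|<1$. Since all our maps are bijections, it comes from a series that satisfies the same assumptions, with the same exponents and the same $c_0,\ldots,c_{k_0}$.

Now let $k\ge k_0$ and hold all the $\xi_n$ fixed except $\xi_{k+1}$. Then $c_0,\ldots,c_k$ are fixed, and so is $\mathcal P_k$. By eqn.~(\ref{sumrule}), $P$ is uniformly distributed over an interval of length $2\delta\rho_N^{k+1}$. The probability that $|P-\mathcal P_k|<\delta\rho_N^{k+1}/k^2$ is therefore at most $1/k^2$. These probabilities have a finite sum, so by the Borel--Cantelli lemma almost every perturbed series satisfies
\begin{equation}\label{lower}
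|P-\mathcal P_k|\ge\frac{\delta\,\rho_N^{\,k+1}}{k^2}\quad\text{for all large }k\,,\qquad\text{and so}\qquad
\liminf_{k\to\infty}|P-\mathcal P_k|^{1/k}\ge\rho_N\,.
\end{equation}
Eqns.~(\ref{upper}) and~(\ref{lower}) show that $\rho_N$ is exactly the best rate that our assumptions allow. Guaranteeing faster convergence requires more input, such as the Wilson coefficients themselves or the structure of further Riemann sheets.

\section{Applications of the Optimal Sum Rule}

We apply the result to the two series of Ref.~\cite{HJSS09} and to the Adler function, taking the positions of the singularities from the standard picture~\cite{Beneke}. The rates are collected in Table~\ref{tab}.

For the heavy quark pole mass the ambiguity is a pure power with $p=1$, so $N=1$. Allowing cuts that start at $u=\pm1$, we have $z_\pm=\pm2$, $z=4w/(1+w^2)$ and $\rho\equiv\rho_1=2-\sqrt3$. Expanding $z^j$ in $w$ and using $4\rho=1+\rho^2$, eqn.~(\ref{sumrule}) becomes
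\begin{equation}\label{mass}
P_{1/2}^{(k)}=\sum_{j=0}^kW_{kj}\,\frac{S_j}{\Gamma(1+\hat b_1+j)}\,,\qquad
W_{kj}=(1+\rho^2)^j\sum_{l=0}^{\lfloor(k-j)/2\rfloor}\binom{-j}{l}\rho^{2l}\,.
\end{equation}
The original sum rule has the same $S_j$ and all weights equal to one. At four loops ($k=3$) our weights are $1$, $0.995$, $1.149$ and $1.231$. Asymptotically each order yields $\ln(2+\sqrt3)/\ln2\approx1.9$ times as many correct digits as before.

The gain at finite order can be seen exactly for a single UV pole, $F=1/(1+z/2)=1+2\sum_{n\ge1}n(-w)^n$. The original sum rule has the error $2^{-k}/3$, and eqn.~(\ref{mass}) has the error $\rho^k(k+1+k\rho)/3$. Their ratio is $0.74$ at $k=3$ and $0.027$ at $k=10$.

The $u=1/2$ renormalon of the chromomagnetic coefficient $C_{\rm cm}(m_Q,m_Q)$ is not a pure power. It has three exponents, $\nu_i=\hat b_1+3/\beta_0$, $\hat b_1$ and $\hat b_1-3/\beta_0$~\cite{GN,AP}. Darboux's theorem gives $\tilde c_k\sim P_1\Gamma(k+1+\nu_1)$ if $P_1\ne0$. By eqn.~(\ref{tele}) the partial sums of the original sum rule then grow like $k^{3/\beta_0}$, so they signal the renormalon but have no limit. In our approach $N=4$ and $(z_-,z_*,z_+)=(-2,0,2)$. Hence $\chi_0=0$, $\cos^2\chi_-=2/3$, and
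\begin{equation}
\rho_4=\frac{1-\sin(\chi_-/4)}{1+\sin(\chi_-/4)}\approx0.734\,.
\end{equation}
For three light flavors the exponents are $59/81$, $32/81$ and $5/81$. For the leading normalization eqn.~(\ref{chain}) then reads
\begin{equation}
F=\sqrt{\frac{2}{3\pi}}\;x^{3/4}\,I_{-1/12}\;x^{-1/6}\,I_{-1/6}\;x^{-1/12}\,I_{479/324}\,B\,,
\end{equation}
where each operator acts on everything to its right. Condition~(\ref{dj}) also holds when either of the other two terms is labeled first. All three normalizations are thus obtained separately at the rate $0.734^k$, while the ratio used in Ref.~\cite{AP} approaches the leading one like $k^{-1/3}$. In this example the Wilson coefficients are related to $C_{\rm cm}$ itself, and their UV renormalon lies beyond $z_*=0$. Our assumptions do not use this information, and eqn.~(\ref{lower}) does not exclude a further gain from it.

For the gluon condensate renormalon of the Adler function we have $p=4$ and $m=1$. The neighboring singularities are at $u=-1$ and $u=3$, so the terms of the original sum rule grow like $2^k$. We allow the Wilson coefficient of the condensate its own UV renormalon at unit distance in $u$. Then $(z_-,z_*,z_+)=(-\frac12,\frac12,\frac32)$, $\cos^2\chi_0=3/4$ and $\cos^2\chi_-=2/3$, which gives
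\begin{equation}
\kappa^2=1-\frac{1+\sqrt{2/3}}{1+\sqrt{3/4}}\,,\qquad \rho_2\approx0.720\,.
\end{equation}
If the Wilson coefficient is instead modeled by a known polynomial in $\alpha_s$, dividing the series by it leaves a pure power. Then $N=1$, $\kappa=1/3$ and $\rho_1=1/2$.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Series & $p$ & $N$ & Sum rule (\ref{tele}) & Sum rule (\ref{sumrule})\\
\hline
Pole mass & 1 & 1 & $2^{-k}$ & $0.268^k$\\
Chromomagnetic coefficient ($n_f=3$) & 1 & 4 & diverges like $k^{1/3}$ & $0.734^k$\\
Adler function & 4 & 2 & diverges like $2^k$ & $0.720^k$\\
Adler function, polynomial Wilson coefficient & 4 & 1 & diverges like $2^k$ & $2^{-k}$\\
\hline
\end{tabular}
\caption{Large-order behavior of the error for the original and the optimal sum rule. Exponential rates are given up to subexponential factors.}
\label{tab}
\end{table}

These results concern the rate of convergence, and we do not claim new numerical values for the normalizations. Only three or four coefficients of these series are known. At such orders $\rho_N^{k+1}$ is still about $0.3$ to $0.4$ in the examples with $N\ge2$, and turning eqn.~(\ref{upper}) into an error bar would require an estimate of $M(r)$.

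\begin{thebibliography}{99}
\bibitem{Beneke} M.~Beneke, \emph{Renormalons}, Phys.\ Rept.\ 317 (1999) 1.
\bibitem{HJSS08} A.~H.~Hoang, A.~Jain, I.~Scimemi and I.~W.~Stewart, \emph{Infrared renormalization group flow for heavy quark masses}, Phys.\ Rev.\ Lett.\ 101 (2008) 151602.
\bibitem{HJSS09} A.~H.~Hoang, A.~Jain, I.~Scimemi and I.~W.~Stewart, \emph{The R-evolution of QCD matrix elements}, arXiv:0905.3193.
\bibitem{MSR} A.~H.~Hoang et al., \emph{The MSR mass and the ${\cal O}(\lqcd)$ renormalon sum rule}, JHEP 04 (2018) 003, arXiv:1704.01580.
\bibitem{Komijani} J.~Komijani, \emph{A discussion on leading renormalon in the pole mass}, arXiv:1701.00347.
\bibitem{Kronfeld} A.~S.~Kronfeld, \emph{Factorial growth at low orders in perturbative QCD: control over truncation uncertainties}, arXiv:2310.15137.
\bibitem{ratio} C.~Ayala, G.~Cveti\v c and A.~Pineda, JHEP 09 (2014) 045; M.~Beneke, P.~Marquard, P.~Nason and M.~Steinhauser, Phys.\ Lett.\ B 775 (2017) 63.
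\bibitem{AP} C.~Ayala and A.~Pineda, \emph{The chromomagnetic moment of a heavy quark with hyperasymptotic precision}, arXiv:2604.05044.
\bibitem{Lee} T.~Lee, Phys.\ Rev.\ D 56 (1997) 1091; Phys.\ Lett.\ B 462 (1999) 1.
\bibitem{CF} I.~Caprini and J.~Fischer, \emph{Accelerated convergence of perturbative QCD by optimal conformal mapping of the Borel plane}, hep-ph/9811367.
\bibitem{BBHJ} M.~A.~Benitez-Rathgeb, D.~Boito, A.~H.~Hoang and M.~Jamin, \emph{Reconciling the contour-improved and fixed-order approaches for $\tau$ hadronic spectral moments II}, arXiv:2207.01116.
\bibitem{CD} O.~Costin and G.~V.~Dunne, \emph{Uniformization and constructive analytic continuation of Taylor series}, arXiv:2009.01962; \emph{Conformal and uniformizing maps in Borel analysis}, arXiv:2108.01145.
\bibitem{BH} G.~A.~Baker, Jr.\ and D.~L.~Hunter, Phys.\ Rev.\ B 7 (1973) 3377.
\bibitem{Sidi} A.~Sidi, \emph{Practical Extrapolation Methods}, Cambridge University Press, 2003.
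\bibitem{Katz} N.~M.~Katz, \emph{Rigid Local Systems}, Princeton University Press, 1996.
\bibitem{Comment} A.~Pineda, \emph{Comment on ``The MSR mass and the ${\cal O}(\lqcd)$ renormalon sum rule''}, arXiv:1704.05095.
\end{thebibliography}

\end{document}
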